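\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
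\newtheorem{assumption}[lemma]{Assumption}

\title{Large deviations for sums of stretched-exponential random vectors:\\
a short proof of the few-big-jumps principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A large deviation of a sum of real random variables with stretched-exponential tails costs as much as one big jump. Gantert, Prochno and Tuchel recently showed that in $\RR^k$ it costs as much as the cheapest combination of at most $k$ jumps. We give a short, self-contained proof of their theorem under the original hypotheses. The proof uses the fact that the rate function $\Phi$ is subadditive. If the tails have exponent $\alpha\in(0,1)$, this leads to the estimate $\log\EE[e^{\theta\Phi(\bS_N)}]=O(N^{\alpha/(2-\alpha)})$ for the $N$-th partial sum and every $\theta\in(0,1)$. The sharp upper bound is then one application of Markov's inequality, and the big jumps never have to be counted or located. The same estimate gives the logarithmic asymptotics for all increasing Borel sets.
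\end{abstract}

\section{Introduction}

Large deviation theory asks how quickly the probability of an atypical event decays. For sums of i.i.d.\ random variables with exponential moments, the answer is Cram\'er's theorem (see \cite{DZ}). Its upper bound is easy to prove: the exponential of a sum factorizes, and Markov's inequality does the rest. This argument breaks down for a centered random variable $Y$ with a \emph{stretched-exponential tail}, that is,
\[
\log\PP(Y\ge t)\sim -c\,t^\alpha\qquad(t\to\infty)
\]
for some $c>0$ and $\alpha\in(0,1)$. The theory of this case goes back to A.\,V.~Nagaev \cite{AVN}. Under a mild condition on the left tail, i.i.d.\ copies of $Y$ satisfy
\[
\log\PP(Y_1+\dots+Y_N\ge x_N)\sim -c\,x_N^\alpha
\qquad\text{if } x_NN^{-1/(2-\alpha)}\to\infty,
\]
so the sum is as likely to be large, on the logarithmic scale, as a single summand. S.\,V.~Nagaev surveys the classical results and truncation inequalities in \cite{SVN}. Gantert, Ramanan and Rembart treated weighted sums in \cite{GRR}. Brosset, Klein, Lagnoux and Petit gave short proofs on the logarithmic scale, including the transition at $x_N\asymp N^{1/(2-\alpha)}$, see \cite{BKLP}. Lanzinger and Stadtm\"uller \cite{LS} and Ferr\'e \cite{Ferre} replaced the tail hypothesis by stretched-exponential moments. Fan \cite{Fan} proved deviation inequalities for real martingales in terms of the moments $\EE[Y^2\exp(Y_+^\alpha)]$.

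In higher dimensions, Bazhba, Blanchet, Rhee and Zwart studied processes with independent coordinates \cite{BBRZ}, and H\"agele and Lehtomaa studied vectors whose length and direction are asymptotically independent \cite{HL}. Gantert, Prochno and Tuchel \cite{GPT} allowed general dependence, described by a tail exponent $\calJ$ on orthants. Their \emph{few-big-jumps principle}, Theorem~\ref{thm:A} below, identifies the rate as the least total $\calJ$-cost of at most $k$ jumps. To our knowledge theirs is the only proof so far. Most of its work is in the upper bound. There the summands are confined to a box, the number of big jumps is bounded, their positions are enumerated and their values are rounded to a grid. A separate lemma handles the small summands.

In this paper, we prove the upper bound much as one does in Cram\'er's theorem, with the rate function in place of a linear functional. The rate function extends to a subadditive function $\Phi$ on $\RR^k$. Hence the $\Phi$-value of the sum of the big jumps is at most the sum of their $\Phi$-values, however many there are, and the exponential of the latter sum factorizes. Theorem~\ref{thm:B} turns this into a bound on an exponential moment of $\Phi(\bX_1+\dots+\bX_N)$. It requires only one finite moment of a single summand. Table~\ref{tab} compares the two proofs.

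Several ingredients are borrowed. The lower bound and the reduction to $k$ jumps follow the ideas of \cite{GPT}, and we prove both in full. Treating small jumps by ordinary exponential moments and big jumps by submultiplicativity is the method behind Kruglov's theorem on generalized moments of L\'evy processes, see \cite[Theorem 25.3]{Sato}. We truncate at the level that \cite{BKLP} uses at the transition scale. The moment in Theorem~\ref{thm:B} is a multivariate version of the one in \cite{Fan}, where a comparable tail bound is obtained for $k=1$. The covering argument in Lemma~\ref{lem:moment} is modeled on the usual proof of Varadhan's lemma \cite[Section 4.3]{DZ}. What we add is the choice of the subadditive rate function as the test function, together with the resulting inequality. No result from these works is used in the proofs.

Section~\ref{sec:main} states the results and Section~\ref{sec:app} gives an application. The function $\Phi$ is introduced in Section~\ref{sec:prelim}, and everything is proved in Section~\ref{sec:proofs}.

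\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{3.6cm}p{5.1cm}p{4.9cm}}
\hline\hline
\textbf{Step} & \textbf{In \cite{GPT}} & \textbf{Here}\\
\hline
Number and positions of the big jumps & cut off, then enumerated & not needed, by subadditivity\\
Values of the big jumps & marginal tail bounds, a box, and tuples of grid points & one finite moment, by a covering argument for a single vector\\
Small summands & Taylor remainder and integration by parts & $e^s\le 1+s+s^2$ for $|s|\le1$\\
Limits after $N\to\infty$ & three & one\\
\hline\hline
\end{tabular}
\caption{The two proofs of the upper bound in Theorem~\ref{thm:A}.}
\label{tab}
\end{table}

\section{Main results}\label{sec:main}

Throughout, $\alpha\in(0,1)$ and $k\in\NN$ are fixed. Inequalities between vectors and the positive part $\bu_+$ are understood coordinatewise. We put $\RR_+^k:=[0,\infty)^k$ and $\one:=(1,\dots,1)$, and we use the maximum norm $\|\bu\|:=\max_j|u_j|$. A function $f$ is \emph{$\alpha$-homogeneous} if $f(a\bu)=a^\alpha f(\bu)$ for all $a>0$, and \emph{subadditive} if $f(\bu+\bv)\le f(\bu)+f(\bv)$. The random vectors $\bX,\bX_1,\bX_2,\dots$ are i.i.d.\ in $\RR^k$, and $\bS_N:=\bX_1+\dots+\bX_N$.

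\subsection{The few-big-jumps principle}

The following two hypotheses are those of \cite{GPT}.

\begin{assumption}\label{ass:left}
Each coordinate $X_j$ of $\bX$ satisfies $\PP(X_j\le -x)\le e^{-c_jx^\alpha}$ for some $c_j>0$ and all large $x$.
\end{assumption}

\begin{definition}[Multivariate stretched-exponential tails]\label{def:tail}
Let $\calJ:\RR_+^k\to[0,\infty)$ be lower semicontinuous and strictly positive away from $\zero$. We say that $\bX$ has a \emph{stretched-exponential tail of rate $(\calJ,\alpha)$} if it is centered and
\begin{equation}\label{eq:tail}
\lim_{x\to\infty}\frac1{x^\alpha}\log\PP(\bX\ge x\bt)=-\calJ(\bt_+)
\end{equation}
whenever $\bt\in\RR^k$ has a strictly positive coordinate.
\end{definition}

For $\bt\in\RR_+^k$, set
\begin{equation}\label{eq:rate}
\calI_\calJ(\bt):=\min\Big\{\sum_{r=1}^k\calJ(\bt^{(r)}):\ \bt^{(r)}\in\RR_+^k,\ \sum_{r=1}^k\bt^{(r)}=\bt\Big\}.
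\end{equation}
The minimum exists because a lower semicontinuous function is minimized over a compact set.

\begin{maintheorem}[Gantert, Prochno and Tuchel {\cite[Theorem A]{GPT}}]\label{thm:A}
Suppose that $\bX$ has a stretched-exponential tail of rate $(\calJ,\alpha)$ and satisfies Assumption~\ref{ass:left}. If $x_N>0$ and $x_NN^{-1/(2-\alpha)}\to\infty$, then every $\bt\in(0,\infty)^k$ satisfies
\[
\lim_{N\to\infty}\frac1{x_N^\alpha}\log\PP(\bS_N\ge x_N\bt)=-\calI_\calJ(\bt).
\]
\end{maintheorem}

\subsection{A moment inequality for subadditive functions}

The upper bound will come from the next inequality, which does not involve the two hypotheses above.

\begin{maintheorem}[Exponential moments of subadditive functions]\label{thm:B}
Let $\psi:\RR^k\to[0,\infty)$ be Borel measurable and subadditive, with $\psi(\bu)\le L\|\bu\|^\alpha$ for some $L>0$ and all $\bu$. Suppose that $\bX$ is centered and $M:=\EE[\|\bX\|^2e^{\psi(\bX)}]<\infty$. Then, for every $N\in\NN$,
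\[
\EE\big[e^{\psi(\bS_N)}\big]\le 2k\exp\big((L+2L^2M)\,N^{\alpha/(2-\alpha)}\big).
\]
\end{maintheorem}

The growth condition in Theorem~\ref{thm:A} says exactly that $N^{\alpha/(2-\alpha)}=o(x_N^\alpha)$. Under that condition, the right-hand side is therefore negligible at speed $x_N^\alpha$.

\section{An application}\label{sec:app}

Call $A\subseteq\RR^k$ \emph{increasing} if $\bu\in A$ and $\bv\ge\bu$ imply $\bv\in A$. Examples are upper orthants with an arbitrary corner, unions of such orthants, and the half-spaces $\{\bu:\langle\bw,\bu\rangle\ge1\}$ with $\bw\ge\zero$. Our proof covers all of them with no further estimates.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{thm:A}, every nonempty increasing Borel set $A\subseteq\RR^k$ satisfies
\[
\lim_{N\to\infty}\frac1{x_N^\alpha}\log\PP(\bS_N\in x_NA)=-\inf_{\bu\in A}\calI_\calJ(\bu_+).
\]
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

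Let $\calJ$ be as in Definition~\ref{def:tail}. Replacing $x$ by $ax$ in \eqref{eq:tail} shows that $\calJ(a\bt)=a^\alpha\calJ(\bt)$ for $a>0$ and $\bt\ne\zero$. Letting $a\downarrow0$, lower semicontinuity gives $\calJ(\zero)=0$. Since the event in \eqref{eq:tail} shrinks as $\bt$ grows, $\calJ$ is nondecreasing.

A \emph{cover} of $\bu\in\RR^k$ is a finite family $\bt^{(1)},\dots,\bt^{(m)}\in\RR_+^k$ with $\sum_r\bt^{(r)}\ge\bu$. Its \emph{cost} is $\sum_r\calJ(\bt^{(r)})$. Define
\[
\Phi(\bu):=\text{the infimum of the costs of all covers of }\bu .
\]
Covers can be rescaled and concatenated, and a cover of $\bu$ also covers every smaller vector. Thus $\Phi$ is \emph{$\alpha$-homogeneous, subadditive and nondecreasing}. The single vector $\bu_+\le\|\bu\|\one$ covers $\bu$, so
\begin{equation}\label{eq:Phi}
0\le\Phi(\bu)\le\calJ(\bu_+)\le\calJ(\one)\|\bu\|^\alpha .
\end{equation}
With subadditivity this gives $|\Phi(\bu)-\Phi(\bv)|\le\calJ(\one)\|\bu-\bv\|^\alpha$, so $\Phi$ is also \emph{continuous}.

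\section{Proofs}\label{sec:proofs}

We first identify $\Phi$ and verify the moment condition. Then we prove Theorem~\ref{thm:B}, Theorem~\ref{thm:A} and the corollary, in that order.

\subsection{Preliminary lemmas}

The first lemma is the familiar exchange argument from Carath\'eodory's theorem.

\begin{lemma}[$k$ jumps suffice]\label{lem:k}
We have $\Phi=\calI_\calJ$ on $\RR_+^k$.
\end{lemma}

\begin{proof}
Clearly $\Phi\le\calI_\calJ$. Conversely, take a cover of $\bt\in\RR_+^k$. Lower its coordinates until the sum equals $\bt$, and discard all zero vectors. This does not raise the cost.

Suppose that $m>k$ vectors remain. Then there is a nontrivial relation $\sum_rd_r\bt^{(r)}=\zero$, and after a change of sign we may assume $\sum_rd_r\calJ(\bt^{(r)})\ge0$. Some $d_r$ is positive, because the $\bt^{(r)}$ are nonzero and nonnegative. Normalize so that $\max_rd_r=1$. The vectors $(1-d_r)\bt^{(r)}$ lie in $\RR_+^k$ and sum to $\bt$, and one of them vanishes. By concavity of $a\mapsto a^\alpha$, their cost is
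\[
\sum_r(1-d_r)^\alpha\calJ(\bt^{(r)})\le\sum_r(1-\alpha d_r)\calJ(\bt^{(r)})\le\sum_r\calJ(\bt^{(r)}).
\]
Repeat until at most $k$ vectors remain, and pad with zeros. The resulting family is admissible in \eqref{eq:rate}, so the original cost was at least $\calI_\calJ(\bt)$.
\end{proof}

\begin{lemma}[One finite moment]\label{lem:moment}
If $\bX$ is as in Theorem~\ref{thm:A}, then $\EE[\|\bX\|^2e^{\theta\Phi(\bX)}]<\infty$ for every $\theta\in(0,1)$.
\end{lemma}

\begin{proof}
Let $K:=\{\bu:1\le\|\bu\|\le2\}$ and fix $\bu\in K$. We claim that there are a number $\gamma>\theta\Phi(\bu)$ and a cube $Q=\{\bv:\|\bv-\bu\|<\delta\}$ with $0<\delta\le1/2$ such that
\begin{equation}\label{eq:cube}
\PP(\bX\in xQ)\le e^{-\gamma x^\alpha}\qquad\text{for all large }x.
\end{equation}

If $\bu\le\zero$, then $\Phi(\bu)=0$ and $u_j\le-1$ for some $j$. Take $\delta=1/2$. Then $\bX\in xQ$ implies $X_j\le-x/2$, and Assumption~\ref{ass:left} gives \eqref{eq:cube} with $\gamma=c_j2^{-\alpha}$.

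Otherwise $\calJ(\bu_+)>0$, so by \eqref{eq:Phi} we can choose $\gamma$ with $\theta\Phi(\bu)<\gamma<\calJ(\bu_+)$. For small $\delta$, the corner $\bw:=\bu-\delta\one$ has a positive coordinate, and $\calJ(\bw_+)>\gamma$ by lower semicontinuity. Since $\bX\in xQ$ implies $\bX\ge x\bw$, \eqref{eq:cube} follows from \eqref{eq:tail}. This proves the claim.

As $\Phi$ is continuous, we may shrink $Q$ so that $\beta:=\theta\sup_Q\Phi<\gamma$. By homogeneity and \eqref{eq:cube},
\[
\EE\big[\|\bX\|^2e^{\theta\Phi(\bX)};\ \bX\in xQ\big]\le 9x^2e^{-(\gamma-\beta)x^\alpha}\qquad\text{for all large }x.
\]
The left-hand side is finite for every $x$, so it is summable along $x=2^n$, $n\ge0$. Finitely many of the cubes $Q$ cover the compact set $K$, and their dilates $2^nQ$ cover $\{\bv:\|\bv\|\ge1\}$. On the remaining set $\{\bv:\|\bv\|<1\}$ the integrand is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

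\begin{proof}
Put $b:=N^{1/(2-\alpha)}$ and $\lambda:=Lb^{\alpha-1}$, so that $N\lambda^2=L^2b^\alpha$. Distinguishing between $\|\bu\|\le b$ and $\|\bu\|>b$, we see that
\[
\psi(\bu)\le L\|\bu\|^\alpha\le Lb^\alpha+\lambda\|\bu\|\qquad(\bu\in\RR^k).
\]
Write $\bX_i=\bY_i+\bZ_i$, where $\bY_i:=\bX_i$ if $\lambda\|\bX_i\|\le1$ and $\bY_i:=\zero$ otherwise. By subadditivity,
\[
\psi(\bS_N)\le Lb^\alpha+\lambda\Big\|\sum_{i=1}^N\bY_i\Big\|+\sum_{i=1}^N\psi(\bZ_i).
\]
The norm is the maximum of the $2k$ functionals $\langle\be,\cdot\rangle$, where $\be$ runs through the standard basis vectors and their negatives. Bounding this maximum by a sum after exponentiating, and using independence, we get
\begin{equation}\label{eq:product}
\EE\big[e^{\psi(\bS_N)}\big]\le e^{Lb^\alpha}\sum_{\be}\Big(\EE\big[e^{\lambda\langle\be,\bY_1\rangle+\psi(\bZ_1)}\big]\Big)^N .
\end{equation}

Fix $\be$, and set $s:=\lambda\langle\be,\bX_1\rangle$ and $r:=\lambda\|\bX_1\|$, so that $|s|\le r$. Then
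\begin{equation}\label{eq:pointwise}
e^{\lambda\langle\be,\bY_1\rangle+\psi(\bZ_1)}\le 1+s+2r^2e^{\psi(\bX_1)} .
\end{equation}
Indeed, if $r\le1$, the left-hand side is $e^s\le1+s+s^2$, because $\psi(\zero)=0$. If $r>1$, it is $e^{\psi(\bX_1)}\le r^2e^{\psi(\bX_1)}$, while $1+s+r^2e^{\psi(\bX_1)}\ge1-r+r^2\ge0$.

Since $\EE[s]=0$, the expectation of \eqref{eq:pointwise} is at most $1+2\lambda^2M\le e^{2\lambda^2M}$. Hence \eqref{eq:product} is at most
\[
2k\exp\big(Lb^\alpha+2N\lambda^2M\big)=2k\exp\big((L+2L^2M)b^\alpha\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}
\emph{Lower bound.} Let $\bt^{(1)},\dots,\bt^{(m)}$ be the nonzero vectors of a minimizer in \eqref{eq:rate}, and let $\delta>0$. For $N>m$, independence gives
\[
\PP(\bS_N\ge x_N\bt)\ge\PP(\bS_{N-m}\ge-\delta x_N\bt)\prod_{r=1}^m\PP\big(\bX\ge(1+\delta)x_N\bt^{(r)}\big).
\]
We have $\EE[\|\bX\|^2]<\infty$ by Lemma~\ref{lem:moment}, and $N/x_N^2\to0$ because $1/(2-\alpha)>1/2$. As all $t_j$ are positive, Chebyshev's inequality shows that the first factor tends to $1$. Applying \eqref{eq:tail} to the other factors yields
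\[
\liminf_{N\to\infty}\frac1{x_N^\alpha}\log\PP(\bS_N\ge x_N\bt)\ge-(1+\delta)^\alpha\,\calI_\calJ(\bt).
\]
Now let $\delta\downarrow0$.

\medskip
\noindent\emph{Upper bound.} Let $\theta\in(0,1)$. By Section~\ref{sec:prelim} and Lemma~\ref{lem:moment}, Theorem~\ref{thm:B} applies to $\psi=\theta\Phi$. Markov's inequality then gives a constant $C_\theta<\infty$ such that
\begin{equation}\label{eq:markov}
\PP\big(\Phi(\bS_N)\ge y\big)\le2k\exp\big(C_\theta N^{\alpha/(2-\alpha)}-\theta y\big)\qquad\text{for all }N\in\NN,\ y\ge0.
\end{equation}
If $\bS_N\ge x_N\bt$, then $\Phi(\bS_N)\ge x_N^\alpha\calI_\calJ(\bt)$ by monotonicity, homogeneity and Lemma~\ref{lem:k}. Since $N^{\alpha/(2-\alpha)}=o(x_N^\alpha)$, we obtain
\[
\limsup_{N\to\infty}\frac1{x_N^\alpha}\log\PP(\bS_N\ge x_N\bt)\le-\theta\,\calI_\calJ(\bt).
\]
Letting $\theta\uparrow1$ finishes the proof.
\end{proof}

\subsection{Proof of the application}

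\begin{proof}[Proof of Corollary~\ref{cor}]
The vectors $\bu$ and $\bu_+$ have the same covers, so $\Phi(\bu)=\calI_\calJ(\bu_+)$ by Lemma~\ref{lem:k}. The upper bound follows from \eqref{eq:markov} with $y=x_N^\alpha\inf_A\Phi$, on letting $N\to\infty$ and then $\theta\uparrow1$.

For the lower bound, let $\bu\in A$ and $\delta>0$. As $A$ is increasing, $\bS_N\ge x_N(\bu_++\delta\one)$ implies $\bS_N\in x_NA$. By Theorem~\ref{thm:A}, the lower limit is thus at least $-\Phi(\bu_++\delta\one)$. Let $\delta\downarrow0$, use the continuity of $\Phi$, and optimize over $\bu\in A$.
\end{proof}

\end{document}
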